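\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\qq}{\mathfrak q}
\newcommand{\lt}{\mathfrak t}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Fl}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\lev}{\mathfrak l}
\newcommand{\lsc}{\mathfrak l_{\mathrm{sc}}}
\newcommand{\lds}{\mathfrak l_{\mathrm{ds}}}
\newcommand{\dsc}{\delta_{\mathrm{sc}}}
\newcommand{\dds}{\delta_{\mathrm{ds}}}
\newcommand{\dell}{\delta_{\mathrm{ell}}}
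\newcommand{\rw}{r^{\mathrm w}}
\newcommand{\rr}{\mathsf r}
\newcommand{\Avg}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\der}{\mathrm{der}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Optimal error terms for Plancherel densities]{Optimal error terms for supercuspidal and discrete series densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field with residue field of size $q$. Weight the Plancherel measure by the dimension of the fixed space of a congruence subgroup of level $n$. Lapid and Shusterman found the limiting distribution of the Levi classes of the supercuspidal and discrete series supports, with error $O(q^{-n/4})$. We prove that the error is $O(q^{-n/2})$, which is best possible in this generality. In characteristic zero we prove that it is $O(q^{-2n})$, with no condition on the residual characteristic or on ramification. This is the exact order for every split group other than a torus. For the supercuspidal and discrete series densities we obtain a finer exponent, defined by the elliptic twisted Levi subgroups, and show that it is optimal for $\GL_d$.
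\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\OO$, maximal ideal $\pp=\varpi\OO$ and $q=|\OO/\pp|$. Let $G$ be a connected reductive group over $F$. A lattice $\Lat$ in its Lie algebra $\g$ gives a tower of congruence subgroups $K_n$, and hence a sequence of probability measures
\[
d\PP_n(\pi)=\vol(K_n)\dim\pi^{K_n}\,d\mu_G(\pi)
\]
on the tempered dual, $\mu_G$ being the Plancherel measure. Lapid and Shusterman \cite{LS} determined the limit of the supercuspidal mass of $\PP_n$, which Howe had predicted for $\GL_d$ \cite[\S4]{How77b}. Their error term is $O(q^{-n/4})$, and they left the optimal exponent open \cite[Remark~6.11]{LS}. We show that the optimal exponent is $1/2$ if all $F$ and $G$ are allowed, and $2$ if $F$ is required to have characteristic zero.

\subsection{The main results}

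We assume that $G^{\der}$ is isotropic, since otherwise there is no error term. For tempered $\pi$ let $\lsc(\pi)$ and $\lds(\pi)$ be the conjugacy classes of the Levi subgroups in its supercuspidal and discrete series supports. For $\lambda\in\g^*$ let $\lev(\lambda)$ be the least Levi class of a parabolic subgroup on whose nilradical $\lambda$ vanishes. Let $\Lambda\subset\g^*$ be the lattice dual to $\Lat$, with probability Haar measure $\nu_\Lambda$. Put
\begin{gather*}
\delta^{[M]}(\Lambda)=\nu_\Lambda\{\lambda\in\Lambda:\lev(\lambda)=[M]\},\\
E_n=\max_{[M]}\Bigl|\PP_n\{\pi:\lsc(\pi)=\lds(\pi)=[M]\}-\delta^{[M]}(\Lambda)\Bigr|.
\end{gather*}
The numbers $\delta^{[M]}(\Lambda)$ add up to one, so $\PP_n\{\lsc\ne\lds\}=O(E_n)$. In particular, the supercuspidal mass $\dsc(K_n)$ and the discrete series mass $\dds(K_n)$ of $\PP_n$ are within $O(E_n)$ of the elliptic density $\dell(\Lambda)=\delta^{[G]}(\Lambda)$. The main theorem of \cite{LS} is $E_n=O(q^{-n/4})$.

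As in \cite{LS}, put $\tau_0=1$ if $G$ is \emph{peculiar}, which can happen only in characteristic two (\S\ref{sec:incidence}). Otherwise put $\tau_0=1+1/\dim U_0$, where $U_0$ is the unipotent radical of a minimal parabolic subgroup.

\begin{introtheorem}[Arbitrary characteristic]\label{thm:A}
For all $F$, $G$ and $\Lat$ we have $E_n=O(q^{-\tau_0n/2})$. In particular, $E_n=O(q^{-n/2})$.
\end{introtheorem}

This exponent is larger, for every $G$, than both refined exponents of \cite[Theorem~3.1]{LS}.

Suppose now that $F$ has characteristic zero. A \emph{twisted Levi subgroup} $H$ is the centralizer of a semisimple element of $\g$. It is \emph{elliptic} if $H$ and $G$ have the same maximal split central torus. Let $\beta(H)$ be the dimension of a Borel subgroup of $H^{\der}$ over $\bar F$. With $H$ running through the twisted Levi subgroups whose derived group is isotropic, put
\[
\gamma_0=\min_H\beta(H),\qquad \gamma=\min_{H\text{ elliptic}}\beta(H).
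\]
Then $2\le\gamma_0\le\gamma\le\beta(G)$.

\begin{introtheorem}[Characteristic zero]\label{thm:B}
If $F$ has characteristic zero, then $E_n=O(q^{-\gamma_0n})$. In particular, $E_n=O(q^{-2n})$. Moreover,
\[
\dsc(K_n)=\dell(\Lambda)+O(q^{-\gamma n}),\qquad
\dds(K_n)=\dell(\Lambda)+O(q^{-\gamma n}).
\]
\end{introtheorem}

\subsection{Sharpness}

For $\PGL_2$ in characteristic two with its usual tower, $\dell(\Lambda)=1$ and $\dds(K_n)=1-\frac12q^{-\lfloor n/2\rfloor}$ \cite[Proposition~C.7]{LS}. So the exponent $1/2$ in Theorem~\ref{thm:A} cannot be increased. For Theorem~\ref{thm:B} we prove the following.

\begin{introtheorem}[Exact orders]\label{thm:C}
Let $F$ have characteristic zero, and let $n\to\infty$.
\begin{enumerate}
\item If $G$ is split and not a torus, then $\gamma_0=2$ and $E_n\asymp\PP_n\{\lsc\ne\lds\}\asymp q^{-2n}$.
\item If $G=\GL_d$, $d\ge2$, and $\ell$ is the least prime factor of $d$, then
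\[
\gamma=\frac{d(\ell-1)(\ell+2)}{2\ell},\qquad \dds(K_n)-\dsc(K_n)\asymp q^{-\gamma n}.
\]
\end{enumerate}
\end{introtheorem}

We do not determine the best exponent for every individual group. In particular, we do not prove that $\gamma_0$ and $\gamma$ are optimal outside these cases, nor that the exponent $2$ persists in large positive characteristic.

\subsection{Idea of the proof}

The argument of \cite{LS} decides, for most cells in $\Lambda$, whether a Jacquet module vanishes. For Theorem~\ref{thm:A} we compute instead the average size of the Jacquet module along $P=MU$, using cells in $\m^*$. The contribution of the cell of $\zeta$ is controlled by the stabilizer of its character in a fixed compact subgroup of $U$. The equations of this stabilizer are triangular. This allows us to identify the contribution with the Jacobian of the incidence map at $\zeta$, up to the full precision $q^{-n/2}$ of the cell (\S\ref{sec:jacquet}). Summing over the flag manifold, we find that the spectral and the geometric densities satisfy the same invertible system of linear equations, up to the error term (\S\ref{sec:count}).

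For Theorem~\ref{thm:B} we partition $\g$ into invariant domains, in each of which the eigenvalues are prescribed up to a bounded error. A coset of a fixed lattice may meet many domains. We show that, modulo conjugation, it is a combination of cosets each of which lies in one domain (\S\ref{sec:domains}). The orbit method for compact groups then assigns a domain to every irreducible representation, and the Plancherel mass of each domain is \emph{exactly} its Haar measure (\S\ref{sec:comparison}). The error comes only from domains on which the Levi class is not constant.

\subsection{Relation to earlier work}

We take the geometry of the incidence maps from \cite{LS}, as well as the idea of detecting unitary exponents by a unitary averaging operator \cite[Proposition~5.8]{LS}. The pairs $(J,\theta)$ of \S\ref{sec:jacquet} are related to the covers of Bushnell and Kutzko \cite{BK} and to parahoric induction \cite{Dat,CMO}.

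Exact comparisons of the Plancherel formulas on $G$ and $\g$ are due to Kim \cite{Kim04,Kim07}, under hypotheses that require large residual characteristic; see also \cite{KSV}. For the filtration by depth there is such a comparison in \cite{BKV}. Theorem~\ref{thm:domain} is a result of this kind which gives up a bounded amount of precision and needs no such hypotheses. The nilpotent step in Proposition~\ref{prop:narrow} comes from Howe's proof of his finiteness theorem \cite{How74,HC99}, and the other step is Harish-Chandra's semisimple descent. Sharp versions of these steps in large residual characteristic appear in \cite{DeB,KM}.

\section{Preliminaries}

\subsection{Congruence subgroups}\label{sec:towers}

We use the same letter for an algebraic group and its group of $F$-points. Put $D=\dim G$, and write $A_H$ for the maximal split central torus of a reductive group $H$. Standard and semistandard parabolic subgroups refer to a fixed minimal parabolic subgroup and a maximal split torus $A_0$ in it. Levi classes are ordered by inclusion up to conjugacy. Implied constants depend on $F$, $G$, $\Lat$ and auxiliary choices, and $n$ is sufficiently large.

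We recall some facts from \cite[\S\S2.6, 2.9]{LS}. A \emph{normalized chart} is an analytic chart $\kappa$ of $G$ at $1$, with values in $\g$, such that $\kappa(1)=0$ and $d\kappa_1=\mathrm{id}$. The pair $(\kappa,\Lat)$ is \emph{standard} if $\kappa$ identifies a subgroup of $G$ with $\pp\Lat$ and the group law has integral coefficients. This can always be achieved by scaling $\Lat$, and we assume it. The groups $K_n=\kappa^{-1}(\pp^n\Lat)$ are normal in $K_1$, and $K_1$ preserves $\Lat$. For large $n$ they do not depend on $\kappa$. For $n=a+b$ with $0\le a\le b$, the characters of $K_b/K_n$ are
\begin{equation}\label{eq:chi}
\chi_\lambda(x)=\psi\bigl(\varpi^{-n}\lambda(\kappa(x))\bigr),\qquad\lambda\in\Lambda/\pp^a\Lambda,
\end{equation}
where $\psi$ is an additive character of conductor $\OO$. This parametrization is bijective and $K_1$-equivariant.

Haar measures on a group and its Lie algebra are matched through standard charts, and dual spaces carry dual measures. We take $\vol(\Lat)=1$, so that $\vol(\Lambda)=1$ and $\vol(K_n)=q^{-nD}$.

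\subsection{Representations}\label{sec:reps}

For a parabolic subgroup $P=MU$ let $i_P$ and $r_P$ be the normalized induction and Jacquet functors, and $\delta_P$ the modulus character. For tempered $\pi$, the weak Jacquet module $\rw_P(\pi)$ is the summand of $r_P(\pi)$ with unitary exponents. We use the following facts; see \cite[\S2.3]{LS} and \cite{Wal}.
\begin{enumerate}
\item[(R1)] $\lsc(\pi)$ is the least class $[M]$ with $r_P(\pi)\ne0$, and $\lds(\pi)$ is the least one with $\rw_P(\pi)\ne0$.
\item[(R2)] If $t\in A_M$ contracts $U$ and $\pi$ is tempered, every eigenvector of $t$ in $r_P(\pi)$ with eigenvalue of modulus one lies in $\rw_P(\pi)$.
\item[(R3)] Almost every $\pi$ with respect to $\mu_G$ is a full induced representation $i_{P'}\sigma$ with $\sigma$ in the discrete series \cite[IV.2.2, VIII.1.1]{Wal}.
\item[(R4)] If $P$ and $P'=LU'$ are semistandard and $\sigma$ is a tempered representation of $L$, then $\rw_P(i_{P'}\sigma)$ has a filtration with quotients $i^M_{M\cap wP'w^{-1}}\bigl(w\cdot\rw_{L\cap w^{-1}Pw}(\sigma)\bigr)$. Here $w\in W_M\backslash W/W_L$, and $W$ is the relative Weyl group \cite[III.3.3]{Wal}.
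\end{enumerate}

\subsection{The incidence maps}\label{sec:incidence}

Let $P=MU$ be proper, with opposite radical $U^-$, and let $\Fl_P=G/P$ be the manifold of its conjugates. Regard $\m^*$ as the space of forms vanishing on $\uu\oplus\uu^-$. For $\zeta\in\uu^\perp$ define $Q_\zeta:\uu^-\to\uu^*$ by $(Q_\zeta Y)(X)=\zeta([X,Y])$. The \emph{incidence map} is the projection to $\g^*$ of $\{(P',\lambda)\in\Fl_P\times\g^*:\lambda|_{\uu_{P'}}=0\}$. Let $\xi_-:\uu^-\to U^-$ be an isomorphism of varieties with $\xi_-(0)=1$ and identity differential. Over the big cell the incidence map is
\[
f_P(Y,\zeta)=\Ad^*(\xi_-(Y))\zeta,\qquad Y\in\uu^-,\ \zeta\in\uu^\perp.
\]
We need the following results of \cite{LS}.
\begin{enumerate}
\item[(G1)] The union $\Sigma$ of the critical values of all the incidence maps is null (Theorem~A.3).
\item[(G2)] The Jacobian of $f_P$ at $(Y,\zeta)$ is $\det Q_\zeta$, and it depends only on $\zeta|_\m$ (Lemma~4.2).
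\item[(G3)] If $Q_\zeta$ is invertible, then $\zeta$ is $U$-conjugate to an element of $\m^*$ (Lemma~4.3).
\item[(G4)] Call $G$ \emph{peculiar} if $\det Q_\zeta$ vanishes identically for some $P$. This requires characteristic two (Proposition~7.8).
\item[(G5)] A nonzero polynomial of degree $d$ is at most $\eps$ in absolute value on a subset of measure $O(\eps^{1/d})$ of a given lattice (Lemma~A.4).
\end{enumerate}

\section{Jacquet modules on average}\label{sec:jacquet}

Fix a proper parabolic subgroup $P=MU$ and a cocharacter $\eta$ defining $P$ and $M$. Put $t=\eta(\varpi)$ and $d=\dim U$. Choose Haar measures on $\uu$, $\m$ and $\uu^-$ whose product is the measure on $\g$, and use them to define $\Delta(\zeta)=|\det Q_\zeta|$.

\begin{proposition}[Average size of a Jacquet module]\label{prop:average}
Let $\Lat_M\subset\m$ be a lattice, with dual $\Lambda_M$ and congruence tower $M_n$. For $\rr=r_P$ and for $\rr=\rw_P$,
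\begin{equation}\label{eq:average}
q^{-n(D-d)}\int\dim\rr(\pi)^{M_n}\,d\mu_G(\pi)=\int_{\Lambda_M}\Delta(\zeta)\,d\zeta+O(q^{-\tau_0n/2}).
\end{equation}
\end{proposition}

\subsection{Graded coordinates}

Write $\uu=\g_1\oplus\dots\oplus\g_w$ for the weight decomposition under $\eta$, and $d_i=\dim\g_i$. The ring $F[U]$ is graded by $\eta$ and is freely generated by homogeneous lifts of a homogeneous basis of the cotangent space at $1$. Hence there is an $\eta$-equivariant isomorphism of varieties $\xi_+:\uu\to U$ with identity differential. Choose $\xi_-$ in the same way, and let $\xi_M$ be the inverse of a normalized chart of $M$. Define a normalized chart of $G$ by
\[
\kappa'\bigl(\xi_+(X)\xi_M(X_0)\xi_-(Y)\bigr)=X+X_0+Y.
\]
Choose graded lattices $\Lat_+\subset\uu$ and $\Lat_-\subset\uu^-$, and put $\Lat'=\Lat_+\oplus\Lat_M\oplus\Lat_-$.

Multiplying $\Lat'$ by $\varpi^k$ shifts $n$ and multiplies both sides of \eqref{eq:average} by $q^{k(D-d)}$. So we may assume that $(\kappa',\Lat')$ is standard and that the polynomial map $X\mapsto\Ad^*(\xi_+(X))$ has integral coefficients. Both sides also scale in the same way with the three Haar measures. So in this section we give $\Lat_+$, $\Lat_M$ and $\Lat_-$ volume one, and use the norms they define. The tower of $\Lat'$ is $K'_j=U_jM_jU_j^-$, where $U_j=\xi_+(\pp^j\Lat_+)$, and so on.

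Put $a=\lfloor n/2\rfloor$, $b=n-a$ and $\eps=q^{-a}$. For $\zeta\in\Lambda_M$, formula \eqref{eq:chi} with $\kappa'$ defines a character $\chi_\zeta$ of $K'_b$, trivial on $U_b$ and $U_b^-$. Its stabilizer in $U_1$ is
\[
S=\xi_+\{X\in\pp\Lat_+:\|\Psi(X)\|\le\eps\},\qquad\Psi(X)=\Ad^*(\xi_+(X))\zeta-\zeta.
\]
Call $\zeta$ \emph{good} if $\Delta(\zeta)\ge q^{w+1}\eps$, and \emph{bad} otherwise. We assume $q^{w+1}\eps\le1$.

\begin{lemma}[The stabilizer of a cell]\label{lem:stab}
If $\zeta$ is good, then $\vol(S)=\eps^d/\Delta(\zeta)$ and $S\subset t^{-1}St\subset U_1$. If $\zeta$ is bad, then $\vol(S)\ge q^{-w-1}\eps^{d-1}$.
\end{lemma}

\begin{proof}
The form $\Psi(X)$ vanishes on $\m\oplus\uu$. The map $\Psi$ is $\eta$-equivariant, because $\eta$ fixes $\zeta$. Its component in $(\g_{-i})^*$ is therefore a polynomial of weight $i$:
\[
\Psi_i(X)=A_iX_i+p_i(X_1,\dots,X_{i-1}).
\]
Here $A_i$ is linear, $p_i(0)=0$, and all coefficients are integral. The differential $\bigoplus A_i$ of $\Psi$ at $0$ is minus the transpose of $Q_\zeta$. Thus $\Delta(\zeta)=\Delta_1\cdots\Delta_w$ with $\Delta_i=|\det A_i|\le1$. Suppose that $\Delta_i\ne0$ and that integral $X_1,\dots,X_{i-1}$ are given. Then the $X_i\in\g_i$ with $\|\Psi_i(X)\|\le\eps$ form a set of measure $\eps^{d_i}/\Delta_i$, and by Cramer's rule they satisfy
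\begin{equation}\label{eq:cramer}
\|X_i\|\le\Delta_i^{-1}\max(\eps,\|X_1\|,\dots,\|X_{i-1}\|).
\end{equation}

Let $\zeta$ be good. By induction, every $X\in\uu$ with $\|\Psi(X)\|\le\eps$ satisfies $\|X_i\|\le\eps/(\Delta_1\cdots\Delta_i)\le q^{-w-1}$. This gives the volume of $S$. It also gives $S\subset U_{w+1}$, so $t^{-1}St\subset U_1$. The equivariance of $\Psi$ gives $tSt^{-1}\subset S$.

Let $\zeta$ be bad, and let $k$ be the largest index with $\Delta_k\cdots\Delta_w<q^{w+1}\eps$. Put $\rho=q^{-1}\Delta_{k+1}\cdots\Delta_w$, so that $\eps\le\rho\le q^{-1}$. Choose $X_1,\dots,X_k$ with
\[
\|X_i\|\le\eps\quad(i<k),\qquad\|X_k\|\le\rho,\qquad\|A_kX_k\|\le\eps.
\]
Then $\|\Psi_i(X)\|\le\eps$ for $i\le k$. Let $a_j\le1$ be the absolute values of the elementary divisors of $A_k$. With $1/0=\infty$, the possible $X_k$ have measure
\[
\eps^{d_k}\prod_j\min(1/a_j,\rho/\eps)\ge\eps^{d_k}\min(1/\Delta_k,\rho/\eps).
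\]
Now solve $\|\Psi_i(X)\|\le\eps$ successively for $i>k$. By \eqref{eq:cramer}, all solutions satisfy $\|X_i\|\le\rho/(\Delta_{k+1}\cdots\Delta_i)\le q^{-1}$, so they give elements of $S$. Hence
\[
\vol(S)\ge\eps^d\min\Bigl(\frac1{\Delta_k\cdots\Delta_w},\frac1{q\eps}\Bigr)\ge q^{-w-1}\eps^{d-1}.\qedhere
\]
\end{proof}

\subsection{Averaging over the stabilizer}

Put $J=SK'_b=SM_bU_b^-$. The group $S$ stabilizes $\chi_\zeta$, and $\chi_\zeta$ is trivial on $S\cap K'_b=U_b$. So $\chi_\zeta$ extends to a character $\theta$ of $J$ that is trivial on $S$. Write $\Avg_C$ for averaging over a compact group $C$.

\begin{lemma}[Isotypic vectors and the Jacquet module]\label{lem:jacquet}
Let $(\pi,V)$ be irreducible and tempered. The canonical map $j:V^{J,\theta}\to r_P(\pi)^{M_b,\chi_\zeta}$ is surjective. If $\zeta$ is good, it is bijective and its image lies in $\rw_P(\pi)$.
\end{lemma}

\begin{proof}
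Since $J$ is the product of the subgroups $S$ and $M_bU_b^-$, the operator $\Avg_S$ maps $V^{M_bU_b^-,\theta}$ into $V^{J,\theta}$. The target of $j$ is finite-dimensional and $t$ acts bijectively on it. Lift it to a finite-dimensional subspace $V_0\subset V^{M_b,\chi_\zeta}$. For large $k$, the space $\pi(t^k)V_0$ is fixed by $U_b^-$. Then $\Avg_S\pi(t^k)V_0$ lies in $V^{J,\theta}$ and maps onto the target.

Let $\zeta$ be good. We argue as in \cite[Proposition~5.8]{LS}. The operator $A=\delta_P(t)^{-1/2}\Avg_S\pi(t)$ preserves $V^{J,\theta}$, since $t^{-1}U_b^-t\subset U_b^-$. Let $v\in V^{J,\theta}$. The vectors $\pi(x)v$, $x\in t^{-1}St/S$, transform under distinct characters of $K'_b$, because $t^{-1}St\subset U_1$. They are therefore orthogonal, and there are $\delta_P(t)^{-1}$ of them. Hence
\[
\|Av\|=\delta_P(t)^{-1/2}\|\Avg_{t^{-1}St}v\|=\|v\|.
\]
As $tSt^{-1}\subset S$, we have $A^kv=\delta_P(t)^{-k/2}\pi(t^k)\Avg_{t^{-k}St^k}v$. If $j(v)=0$, this vanishes for large $k$, so $v=0$. Finally, $j$ intertwines the unitary operator $A$ with the action of $t$, and (R2) applies.
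\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Decompose $\rr(\pi)^{M_n}$ under $M_b$. The summands are indexed by the cells $\zeta+\pp^a\Lambda_M$, each of volume $v_0=\eps^{D-2d}$. The polynomial $\det Q_\zeta$ is constant modulo $\pp^a$ on a cell. So goodness depends only on the cell, and $\Delta$ is constant on a good cell. The Plancherel formula gives
\[
q^{-n(D-d)}\int\dim\pi^{J,\theta}\,d\mu_G(\pi)=\frac{q^{-n(D-d)}}{\vol(J)}=\frac{q^{-a(D-d)}}{\vol(S)}=v_0\,\frac{\eps^d}{\vol(S)}.
\]
By the two lemmas, a good cell contributes exactly $v_0\Delta(\zeta)$ to each side of \eqref{eq:average}, and a bad cell contributes $O(\eps v_0)$ to each side. The bad cells have total volume $O(\eps^{\tau_0-1})$. This is trivial if $G$ is peculiar, and otherwise follows from (G5) and $d\le\dim U_0$.
\end{proof}

\section{Incidence counts and proof of the general estimate}\label{sec:count}

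For a parabolic subgroup $P=MU$ and a Levi subgroup $L$, let $N_P([L])$ be the number of conjugates of $P$ containing $L$. It is finite, and it is nonzero exactly when $[L]\preceq[M]$. It has a spectral and a geometric interpretation.

\begin{lemma}[The spectral count]\label{lem:spectral}
For $\mu_G$-almost every $\pi$,
\[
\dim\bigl(i_P\rw_P(\pi)\bigr)^{K_n}=N_P(\lds(\pi))\dim\pi^{K_n}.
\]
\end{lemma}

\begin{proof}
By (R3), take $\pi=i_{P'}\sigma$ with $\sigma$ a discrete series of $L$, and with $P$ and $P'$ semistandard. The proper weak Jacquet modules of $\sigma$ vanish. So only the $w$ with $L\subset w^{-1}Pw$ contribute in (R4). For these $W_MwW_L=W_Mw$, so there are $N_P([L])$ of them. Applying $i_P$ to the corresponding quotient gives a representation induced from $w\sigma$, which has the same character as $\pi$.
\end{proof}

\begin{lemma}[The geometric count]\label{lem:geometric}
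Let $P$ be proper and $\lambda\notin\Sigma$. The number of $P'\in\Fl_P$ with $\lambda|_{\uu_{P'}}=0$ is $N_P(\lev(\lambda))$.
\end{lemma}

\begin{proof}
Choose $P_1=LU_{P_1}$ with $[L]=\lev(\lambda)$ and $\lambda|_{\uu_{P_1}}=0$. By (G2) and (G3), we can choose the Levi factor $L$ so that $\lambda$ vanishes on all nonzero weight spaces of $A_L$. Then $\lambda$ vanishes on $\uu_{P'}$ for every $P'\supset L$.

Conversely, let $P'\in\Fl_P$ and $\lambda|_{\uu_{P'}}=0$. The point $(P',\lambda)$ is noncritical, hence isolated in the fiber of the incidence map over $\bar F$. The connected group $A_L$ acts on this fiber and must fix the point, as in \cite[Lemma~7.3]{LS}. Thus $A_L\subset P'$, and $P'$ is defined by a cocharacter commuting with $A_L$. Consequently $P'\cap L$ is a parabolic subgroup of $L$ with unipotent radical $U_{P'}\cap L$. The form $\lambda$ vanishes on the nilradical of $(P'\cap L)U_{P_1}$. By the minimality of $[L]$ we get $L\subset P'$.
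\end{proof}

\begin{proposition}[Comparison of the counts]\label{prop:counts}
For proper $P$ and $\rr\in\{r_P,\rw_P\}$,
\begin{equation}\label{eq:counts}
\vol(K_n)\int\dim\bigl(i_P\rr(\pi)\bigr)^{K_n}\,d\mu_G(\pi)=\sum_{[L]}N_P([L])\,\delta^{[L]}(\Lambda)+O(q^{-\tau_0n/2}).
\end{equation}
\end{proposition}

\begin{proof}
For $P'\in\Fl_P$ let $\rr_{P'}$ be the corresponding functor, and put
\begin{align*}
s_n(P')&=q^{-nD}\int\dim\rr_{P'}(\pi)^{K_n\cap P'}\,d\mu_G(\pi),\\
g_n(P')&=\int_\Lambda\#\{P''\in K_n\cdot P':\lambda|_{\uu_{P''}}=0\}\,d\lambda.
\end{align*}
By Mackey's formula, the left side of \eqref{eq:counts} is the sum of $s_n$ over $K_n\backslash\Fl_P$. By Lemma~\ref{lem:geometric} and (G1), the main term is the sum of $g_n$. Both functions are constant on the finitely many $K_1$-orbits. The $K_1$-orbit of $P'$ consists of $[K_1:K_n]/[K_1\cap P':K_n\cap P']\asymp q^{nd}$ orbits of $K_n$, where $d=\dim U$. It therefore suffices to prove, for one arbitrary conjugate which we again call $P$, that
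\begin{equation}\label{eq:orbit}
s_n(P)=g_n(P)+O(q^{-nd-\tau_0n/2}).
\end{equation}

Let $\Lat_M$ be the projection of $\Lat\cap(\m\oplus\uu)$ to $\m$, and let $\Lat^-$ be the projection of $\Lat$ to $\uu^-$. For large $n$ we may compute $K_n$ in the chart $\xi_-(Y)\xi_M(X_0)\xi_+(X)\mapsto Y+X_0+X$. It follows that the image of $K_n\cap P$ in $M$ is the congruence subgroup $M_n$ of $\Lat_M$, and that $K_nP=\xi_-(\pp^n\Lat^-)P$.

The elements of $\xi_-(\pp^n\Lat^-)$ preserve $\Lambda$. So (G1), (G2) and the change of variables formula for $f_P$ give
\[
g_n(P)=q^{-nd}\vol(\Lat^-)\int_{\Lambda\cap\uu^\perp}\Delta(\zeta|_\m)\,d\zeta=q^{-nd}\int_{\Lambda_M}\Delta(\zeta)\,d\zeta.
\]
The last step uses that restriction maps $\Lambda\cap\uu^\perp$ onto $\Lambda_M$, with kernel the dual lattice of $\Lat^-$. Now \eqref{eq:orbit} is Proposition~\ref{prop:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
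Put $e_{[L]}=\PP_n\{\lds=[L]\}-\delta^{[L]}(\Lambda)$. By Lemma~\ref{lem:spectral} and Proposition~\ref{prop:counts},
\[
\sum_{[L]\preceq[M]}N_P([L])\,e_{[L]}=O(q^{-\tau_0n/2})
\]
for every proper $P=MU$. For $P=G$ the sum is zero. Since $N_P([M])\ne0$, induction on $[M]$ gives $e_{[M]}=O(q^{-\tau_0n/2})$.

Suppose that $\lsc(\pi)\ne\lds(\pi)$. By (R1) there is a proper standard $P$ with $r_P(\pi)\ne0$ and $\rw_P(\pi)=0$. By Frobenius reciprocity $\pi$ embeds in $i_Pr_P(\pi)$. Hence
\[
\dim\pi^{K_n}\le\sum_P\Bigl(\dim\bigl(i_Pr_P(\pi)\bigr)^{K_n}-\dim\bigl(i_P\rw_P(\pi)\bigr)^{K_n}\Bigr),
\]
the sum being over the proper standard parabolic subgroups. The right side is nonnegative for every tempered $\pi$. Integrating it and using \eqref{eq:counts} for both functors gives $\PP_n\{\lsc\ne\lds\}=O(q^{-\tau_0n/2})$.
\end{proof}

\section{Invariant domains in the Lie algebra}\label{sec:domains}

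From now on $F$ has characteristic zero and residual characteristic $p$. Fix a faithful representation of $G$, and identify $\g^*$ with $\g$ by its trace form. By a \emph{regular} element we mean a regular semisimple one. If $X$ is regular with centralizer $T$, then $\lev(X)=[Z_G(A_T)]$ \cite[Remark~2.3]{LS}. It is \emph{elliptic} if $A_T=A_G$.

\subsection{The eigenvalue distance}

Write $|Y|$ for the spectral radius of $Y\in\g_{\bar F}$ in the chosen representation. On a Cartan subalgebra $\lt_{\bar F}$ it is an ultrametric norm, invariant under the Weyl group. For $X,Y\in\g$ put
\[
\dist(X,Y)=\min|X'-Y'|,
\]
where $X',Y'\in\lt_{\bar F}$ run through the $G(\bar F)$-conjugates of the semisimple parts of $X,Y$. This is a pseudo-ultrametric, $G$-invariant in each variable, with $\dist(zX,zY)=|z|\dist(X,Y)$. It is continuous, since the quotient of $\lt_{\bar F}$ by the Weyl group is a finite morphism. Diameters will always refer to $\dist$.

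The balls $\{Y:\dist(X,Y)\le R\}$ of a fixed radius $R>0$ partition $\g$ into invariant open and closed sets. We call them \emph{$R$-domains}. For a connected reductive subgroup $H$ we use the same representation, so that $\dist\le\dist_H$ on $\h$.

\subsection{Cosets of bounded diameter}

For $\varphi,\varphi'\in C_c^\infty(\g)$ write $\varphi\sim\varphi'$ if they have the same image in the $G$-coinvariants. This relation is preserved under multiplication by the indicator function of an invariant open and closed set.

\begin{proposition}[Reduction to cosets of bounded diameter]\label{prop:narrow}
For every lattice $\Gamma\subset\g$ there are a lattice $\Gamma'\subset\Gamma$ and constants $R,C>0$ with the following property. For every $X\in\g$ there is a finite relation
\[
\one_{X+\Gamma}\sim\sum_ic_i\one_{Y_i+\Gamma'},\qquad\diam(Y_i+\Gamma')\le R,\quad\|Y_i\|\le C(1+\|X\|).
\]
\end{proposition}

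\begin{proof}
The assertion for one lattice implies it for all multiples of that lattice and for all larger lattices. So we may choose $\Gamma$. We may also shrink $\Gamma'$ at any stage.

We use induction on $\dim G$, the trivial group being clear. If the center $\mathfrak z$ of $\g$ is nonzero, take $\Gamma$ compatible with $\g=\mathfrak z\oplus\g^{\der}$ and apply the induction hypothesis to $G^{\der}$. So let $G$ be semisimple. Let $K$ be the parahoric subgroup at a special point of the apartment of $A_0$, let $\Gamma$ be its Lie lattice, and use the norm defined by $\Gamma$. Then $\Gamma$ is $K$-stable and graded by $A_0$, and every parabolic subgroup is $K$-conjugate to a standard one.

We show that every $X_0$ of norm one has a compact open neighborhood $\mathcal V$ in the unit sphere such that one of the following holds for all $z\in F$ with $|z|$ large and all $X\in z\mathcal V$.
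\begin{enumerate}
\item[(a)] $\one_{X+\Gamma}$ is equivalent to a combination of functions $\one_{Y+\Gamma}$ with $\|Y\|<\|X\|$.
\item[(b)] The conclusion holds for $X$, with $\Gamma',R,C$ depending only on $X_0$.
\end{enumerate}
This suffices. Indeed, finitely many $\mathcal V$ cover the sphere. Induction on $\|X\|$ then leaves only finitely many cosets $X+\Gamma$, and each has finite diameter.

\smallskip\noindent\emph{Nilpotent directions.}
Let $X_0$ be nilpotent. By the Jacobson--Morozov theorem there is a parabolic subgroup $P=MU$ with $X_0\in\uu\subset[\g,X_0]$. After conjugating by $K$, we may assume that $P$ is defined by a cocharacter $\eta$ of $A_0$. Put $t=\Ad(\eta(\varpi))$ and $B=\Gamma+t^{-1}(\Gamma\cap\uu)$. Since $\Gamma$ is graded, $tB\supset\Gamma$ and $\|tX_0\|<1$.

Choose finitely many $Z_j\in\g$ such that the $[Z_j,X_0]$ represent $B/\Gamma$. Take $\mathcal V$ so small that $\|tX_1\|<1$ and $[Z_j,X_1]\in[Z_j,X_0]+\Gamma$ for all $X_1\in\mathcal V$. For $|z|$ large, $\exp(z^{-1}Z_j)$ preserves $\Gamma$ and conjugates $X=zX_1$ to $X+[Z_j,X_1]+O(|z|^{-1})$. So all the cosets of $\Gamma$ in $X+B$ are conjugate, and
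\[
[B:\Gamma]\,\one_{X+\Gamma}\sim\one_{X+B}\sim\one_{tX+tB}.
\]
The last set is a union of cosets of $\Gamma$, and its elements have norm less than $|z|$ when $|z|$ is large. This is (a).

\smallskip\noindent\emph{Other directions.}
Suppose that the semisimple part $s$ of $X_0$ is nonzero. Its centralizer $H$ is connected reductive of smaller dimension, and $\g=\h\oplus\qq$ with $\qq=[s,\g]$. The set
\[
\h'=\{Y\in\h:|\det(\ad Y|_\qq)|=|\det(\ad X_0|_\qq)|\}
\]
is open, closed and $H$-invariant, and $\ad Y$ is invertible on $\qq$ for $Y\in\h'$. Fix lattices $\Gamma_\h\subset\h$ and $\Gamma_\qq\subset\qq$ with $\Gamma_\h+\Gamma_\qq\subset\Gamma$, and a compact open subgroup $K'$ preserving this sum.

The conjugation map $K'\times z\h'\to\g$ is a submersion. So for $\varphi\in C_c^\infty(z\h')$, the $K'$-average of the measure $\varphi\,dY$ has a density $\iota(\varphi)\in C_c^\infty(\g)$. Passing to an open subgroup of $K'$ does not change the equivalence class of $\iota(\varphi)$. This class is therefore the same for all compact open subgroups, and so it is unchanged when $\varphi$ is conjugated by $H$. Thus $\iota$ takes $H$-equivalent functions to $G$-equivalent ones.

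Let $\mathcal C\subset\h'$ be bounded and let $N\subset\h$ be a lattice. We claim that, for $|z|$ large and $Y\in z\mathcal C$,
\begin{equation}\label{eq:descent}
\iota(\one_{Y+N})\sim c\,\one_{Y+N+\Gamma_\qq},\qquad\diam(Y+N+\Gamma_\qq)\le\diam_H(Y+N),
\end{equation}
with $c>0$. First, $Y+N\subset z\h'$, because $\one_{\h'}$ is uniformly locally constant on bounded sets. By Cramer's rule, the inverse of $\ad Y$ on $\qq$ has norm $O(|z|^{-1})$. Hence, for $W\in N$ and $Z\in\Gamma_\qq$,
\[
\Ad\bigl(\exp(-(\ad Y)^{-1}Z)\bigr)(Y+W)=Y+W+Z+\mathcal R(W,Z),
\]
where $\mathcal R$ is a convergent power series with coefficients $O(|z|^{-1})$. For $|z|$ large this map is an isometry of $N\oplus\Gamma_\qq$ onto $Y+N+\Gamma_\qq$, so it preserves measure. Also the conjugating elements lie in $K'$. The uniform probability measures on $Y+N$ and on $Y+N+\Gamma_\qq$ therefore have the same $K'$-average, and every element of the second set is conjugate to one of the first. This proves \eqref{eq:descent}.

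Take $\mathcal V\subset\Ad(K')\mathcal C_0$, where $\mathcal C_0$ is a bounded neighborhood of $X_0$ in $\h'$. For $|z|$ large and $X\in z\mathcal V$ we have $X+\Gamma\subset z\mathcal V$. So $X+\Gamma$ is a disjoint union of $K'$-conjugates of cosets $Y+\Gamma_\h+\Gamma_\qq$ with $Y\in z\mathcal C_0$. By the induction hypothesis, $\one_{Y+\Gamma_\h}$ is $H$-equivalent to $\sum c_i\one_{Y_i+\Gamma'_\h}$, with $\Gamma'_\h$ fixed, $\diam_H(Y_i+\Gamma'_\h)$ bounded and $\|Y_i\|\ll|z|$.

Multiply this relation by $\one_{z\h'}$. For $|z|$ large, each $Y_i+\Gamma'_\h$ lies in $z\h'$ or misses it. So we obtain a relation of the same form in $C_c^\infty(z\h')$, with all $Y_i\in z\mathcal C$ for a fixed bounded $\mathcal C\subset\h'$. Apply $\iota$, and use \eqref{eq:descent} for $N=\Gamma_\h$ and $N=\Gamma'_\h$. This gives (b) with $\Gamma'=\Gamma'_\h+\Gamma_\qq$.
\end{proof}

\subsection{Domains that meet two strata}

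Let $\mathcal B(\eps)$ be the union of the $\eps$-domains containing regular elements of two different Levi classes. Let $\mathcal B_{\mathrm{ell}}(\eps)$ be the union of those containing both elliptic and nonelliptic regular elements.

\begin{proposition}[Measure of the mixed domains]\label{prop:mixed}
For $0<\eps\le1$,
\[
\nu_\Lambda(\Lambda\cap\mathcal B(\eps))\ll\eps^{\gamma_0},\qquad\nu_\Lambda(\Lambda\cap\mathcal B_{\mathrm{ell}}(\eps))\ll\eps^{\gamma}.
\]
\end{proposition}

\begin{proof}
Fix representatives for the finitely many conjugacy classes of maximal tori. Suppose that an $\eps$-domain $\Omega$ contains regular elements $Y\in\lt$ and $Y'\in\lt'$ with $\lev(Y)\ne\lev(Y')$, where $T,T'$ are among the representatives. There is $g\in G(\bar F)$ with $gT'g^{-1}=T$ and $|Y-\Ad(g)Y'|\le\eps$. Now $\lt$ and $\Ad(g)\lt'$ are finite-dimensional $F$-subspaces of the normed space $\lt_{\bar F}$, and only finitely many such pairs occur. So there is $s\in\lt\cap\Ad(g)\lt'$ with $|Y-s|\ll\eps$.

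Let $H$ and $H'$ be the centralizers of $s$ and of $\Ad(g^{-1})s\in\lt'$. For $\sigma\in\mathrm{Gal}(\bar F/F)$ we have $g^{-1}\sigma(g)\in H'(\bar F)$. Conjugation by $g$ therefore induces an $F$-isomorphism between the centers, and hence an isomorphism $A_{H'}\to A_H$.

Suppose that $H^{\der}$ and $(H')^{\der}$ were both anisotropic. Then $A_H=A_T$ and $A_{H'}=A_{T'}$. A generic cocharacter of $A_{T'}$ and its image in $A_T$ would define parabolic $F$-subgroups with Levi classes $\lev(Y')$ and $\lev(Y)$. These subgroups would be conjugate over $\bar F$, hence over $F$, a contradiction. So one of the two derived groups is isotropic, and $\beta(H)=\beta(H')\ge\gamma_0$. If one of $Y,Y'$ is elliptic, then $A_H=A_{H'}=A_G$, and so $\beta(H)\ge\gamma$.

Every regular $X\in\Omega$ satisfies $\dist(X,s)\ll\eps$. Thus the absolute root system $\Phi$ of $G$ with respect to the centralizer of $X$ has a subsystem $\Phi'$ such that
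\begin{equation}\label{eq:smallroots}
|\alpha(X)|\ll\eps\quad(\alpha\in\Phi'),\qquad\tfrac12|\Phi'|+\rk\Phi'=\beta(H).
\end{equation}
By \cite[Theorem~13]{HC70}, the normalized orbital integral
\[
\prod_{\alpha\in\Phi}|\alpha(X)|^{1/2}\int_{G/T}\one_\Lambda(\Ad(g)X)\,dg
\]
is bounded on the regular set of each $\lt$. It vanishes outside a bounded set. By Weyl's integration formula, an invariant measurable set $\mathcal B$ therefore satisfies
\[
\nu_\Lambda(\Lambda\cap\mathcal B)\ll\sum_T\int_{X\in\lt\cap\mathcal B,\ |X|\ll1}\ \prod_{\alpha\in\Phi}|\alpha(X)|^{1/2}\,dX.
\]
Where \eqref{eq:smallroots} holds, the integrand is $O(\eps^{|\Phi'|/2})$. Also $X$ is then within $O(\eps)$ of the common kernel of $\Phi'$ in $\lt$, an $F$-subspace of codimension at least $\rk\Phi'$. So each of the finitely many pairs $(T,\Phi')$ contributes $O(\eps^{\beta(H)})$.
\end{proof}

\section{Domainwise comparison and proof in characteristic zero}\label{sec:comparison}

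\subsection{Characters near the identity}

On $\omega=\{Z\in\g:|Z|\le|p|^2\}$ the exponential map is defined, injective, equivariant and measure preserving. For $\varphi\in C_c^\infty(\g)$ and $\pi$ of finite length put
\[
\check\varphi(Z)=\int_\g\varphi(X)\psi(-\langle X,Z\rangle)\,dX,\qquad T_\pi(\varphi)=\tr\int_\omega\check\varphi(Z)\pi(\exp Z)\,dZ.
\]
Here $dX$ is the measure on $\g^*=\g$ dual to $dZ$. The distribution $T_\pi$ is invariant, and it does not change under unramified twists of $\pi$. We have
\begin{equation}\label{eq:T}
T_\pi(\one_{\varpi^{-n}\Lambda})=\dim\pi^{K_n},\qquad\int T_\pi(\varphi)\,d\mu_G(\pi)=\int_\g\varphi(X)\,dX.
\end{equation}
The first identity holds because $K_n=\exp(\pp^n\Lat)$ for large $n$. The second is the Plancherel formula.

Let $K$ be a special maximal compact subgroup. For $P=MU$ and $Y\in\m$ put $\varphi^P(Y)=\int_K\int_\uu\varphi(\Ad(k)(Y+Z))\,dZ\,dk$. We use three classical facts.
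\begin{enumerate}
\item[(H1)] Up to positive constants, $\varphi\mapsto\varphi^P$ commutes with the Fourier transform, preserves normalized orbital integrals at regular elements of $\g$ lying in $\m$, and satisfies $T_{i_P\sigma}(\varphi)=T_\sigma(\varphi^P)$. The last identity is van Dijk's formula \cite{vD} in exponential coordinates.
\item[(H2)] If all regular orbital integrals of $\varphi$ vanish, then every invariant distribution vanishes on $\varphi$ \cite[Theorem~3.1]{HC99}.
\item[(H3)] In the local character expansion of a discrete series representation, the coefficient of the zero orbit is a nonzero multiple of the formal degree. See \cite[\S22]{HC99} for supercuspidal representations, and \cite{Rog,Clo,Hun} in general.
\end{enumerate}

The next lemma is due to Howe; we recall how it follows from the character formula.

\begin{lemma}[Positivity and intertwining]\label{lem:howe}
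There is a lattice $\Gamma_0$ such that the following hold for all irreducible $\pi$, all lattices $\Gamma'\supset\Gamma_0$ and all cosets $C,C'$ of $\Gamma'$.
\begin{enumerate}
\item $T_\pi(\one_C)\ge0$.
\item If $T_\pi(\one_C)>0$ and $T_\pi(\one_{C'})>0$, then $C$ meets $\Ad(G)C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\subset\omega$ be a sufficiently small multiple of $\Lat$. Put $J=\exp N$, and let $\Gamma_0$ be the dual of $2N$. For every irreducible representation $\rho$ of $J$ there is a $J$-orbit $O_\rho\subset\g/\Gamma_0$ such that, as a function of $Z\in2N$, $\tr\rho(\exp Z)$ is a positive multiple of $\sum_{X\in O_\rho}\psi(\langle X,Z\rangle)$. See \cite{How77a}, \cite[\S17]{HC99} and \cite[\S2]{BS}; the restriction to $2N$ is needed when $p=2$.

It suffices to treat $\Gamma'=\Gamma_0$. Decomposing $\pi|_J$ gives (1). It also shows that $T_\pi(\one_C)>0$ exactly when $C\in O_\rho$ for some $\rho$ in $\pi|_J$. If $\rho$ and $\rho'$ occur in the irreducible representation $\pi$, then some $g\in G$ intertwines them. The characters of $\rho$ and ${}^g\rho'$ are then not orthogonal on the group $\exp(2N\cap\Ad(g)2N)$. So a coset in $O_\rho$ and a coset in $\Ad(g)O_{\rho'}$ define the same character of $2N\cap\Ad(g)2N$. By duality these cosets meet.
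\end{proof}

\subsection{The domain of a representation}

Call $(\Gamma,\Gamma',R)$ \emph{admissible} if it satisfies Proposition~\ref{prop:narrow} and $\Gamma'\supset\Gamma_0$. By scaling, there are admissible triples with $\Gamma'$ and $R$ as large as we please. Fix one, and call a coset of $\Gamma'$ \emph{narrow} if its diameter is at most $R$. A narrow coset lies in a single $R$-domain.

\begin{lemma}[Concentration on one domain]\label{lem:concentration}
Let $\pi$ be irreducible. There is a narrow coset $C$ with $T_\pi(\one_C)>0$, and all such cosets lie in the same $R$-domain $\Omega(\pi)$. For every other $R$-domain $\Omega$,
\begin{equation}\label{eq:concentration}
T_\pi(\one_\Omega\varphi)=0\qquad(\varphi\in C_c(\g/\Gamma)).
\end{equation}
\end{lemma}

\begin{proof}
Every $\varphi\in C_c(\g/\Gamma)$ is equivalent to a sum $\sum c_i\one_{C_i}$ with narrow $C_i$. Applying this to $\one_{\varpi^{-n}\Lambda}$ for large $n$ gives the existence of $C$, by \eqref{eq:T} and Lemma~\ref{lem:howe}(1). Since domains are invariant, the uniqueness of the domain follows from Lemma~\ref{lem:howe}(2). Finally, $\one_\Omega\varphi\sim\sum_{C_i\subset\Omega}c_i\one_{C_i}$, which gives \eqref{eq:concentration}.
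\end{proof}

\begin{lemma}[Domains of discrete series]\label{lem:discrete}
If $\pi$ is an unramified twist of a discrete series representation, then $\Omega(\pi)$ contains a regular elliptic element.
\end{lemma}

\begin{proof}
Suppose not. Let $\check\varphi$ be supported on regular elliptic elements of the dual lattice of $\Gamma$. Then $\varphi\in C_c(\g/\Gamma)$. For proper $P$ we have $(\check\varphi)^P=0$, hence $\varphi^P=0$. By (H1), the nonelliptic regular orbital integrals of $\varphi$ vanish. So all regular orbital integrals of $\one_{\Omega(\pi)}\varphi$ vanish. By \eqref{eq:concentration} and (H2),
\[
T_\pi(\varphi)=T_\pi(\one_{\Omega(\pi)}\varphi)=0.
\]
Thus the character $\Theta_\pi(\exp Z)$ vanishes for all regular elliptic $Z$ near $0$. Fix such a $Z$. By the homogeneity of nilpotent orbital integrals, $\Theta_\pi(\exp\varpi^{2k}Z)$ is a polynomial in $q^k$ for large $k$. Its constant term is the coefficient of the zero orbit. This contradicts (H3).
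\end{proof}

\begin{theorem}[Domainwise comparison]\label{thm:domain}
The admissible triple can be chosen so that the following hold.
\begin{enumerate}
\item For all large $n$ and all $R$-domains $\Omega$,
\[
\PP_n\{\pi:\Omega(\pi)=\Omega\}=\nu_\Lambda(\Lambda\cap\varpi^n\Omega).
\]
\item For every tempered $\pi$, the domain $\Omega(\pi)$ contains regular elements $X$ and $X'$ with $\lev(X)=\lsc(\pi)$ and $\lev(X')=\lds(\pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The event is measurable, being the union of the sets $\{T_\pi(\one_C)>0\}$ over the narrow $C\subset\Omega$. Let $n$ be so large that $\varpi^{-n}\Lambda\supset\Gamma$. By \eqref{eq:concentration}, $T_\pi(\one_{\Omega\cap\varpi^{-n}\Lambda})$ equals $\dim\pi^{K_n}$ if $\Omega(\pi)=\Omega$, and is zero otherwise. Integrate against $\mu_G$, use \eqref{eq:T}, and multiply by $q^{-nD}$.

(2) First fix an admissible triple $(\Gamma_M,\Gamma'_M,R_M)$ for each proper standard Levi subgroup $M$. Then choose the triple for $G$ so that $R\ge R_M$ and $\Ad(k)\Gamma_M\subset\Gamma'$ for all such $M$ and all $k\in K$.

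Let $\pi$ be a subquotient of $i_P\sigma$, where $P=MU$ is standard and $\sigma$ is an unramified twist of a discrete series of $M$. It suffices to find a regular element of class $[M]$ in $\Omega(\pi)$, since both supports have this form. For $M=G$ this is Lemma~\ref{lem:discrete}.

Let $M\ne G$, and let $\varphi=\one_C$ for a narrow coset with $T_\pi(\varphi)>0$. Lemma~\ref{lem:howe}(1), applied to all the composition factors, gives $T_{i_P\sigma}(\varphi)>0$. Hence $T_\sigma(\varphi^P)>0$. The function $\varphi^P$ is $\Gamma_M$-invariant. It is supported in $\Omega(\pi)\cap\m$, because $\dist(Y,Y+Z)=0$ for $Y\in\m$ and $Z\in\uu$. By \eqref{eq:concentration} for $M$, the $R_M$-domain $\Omega(\sigma)\subset\m$ meets $\Omega(\pi)$. Since $R\ge R_M$, it is contained in $\Omega(\pi)$. By Lemma~\ref{lem:discrete}, the open set $\Omega(\sigma)$ meets an elliptic Cartan subalgebra of $\m$. It therefore contains an element of this subalgebra that is regular in $\g$, and such an element has class $[M]$.
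\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\eps=Rq^{-n}$. Multiplication by $\varpi^n$ carries $R$-domains to $\eps$-domains and preserves Levi classes. Suppose that all regular elements of an $R$-domain $\Omega$ have class $[M]$. By Theorem~\ref{thm:domain}(2), $\lsc(\pi)=\lds(\pi)=[M]$ whenever $\Omega(\pi)=\Omega$. By part (1), $\Omega$ then contributes the same amount to the two terms in the definition of $E_n$, for each Levi class. The remaining domains have total mass $\nu_\Lambda(\Lambda\cap\mathcal B(\eps))$ on each side. Thus
\[
E_n\le\nu_\Lambda(\Lambda\cap\mathcal B(\eps)).
\]

Similarly, $\pi$ is supercuspidal if all regular elements of $\Omega(\pi)$ are elliptic, and it is not a discrete series if none is. Hence both $|\dsc(K_n)-\dell(\Lambda)|$ and $|\dds(K_n)-\dell(\Lambda)|$ are at most $\nu_\Lambda(\Lambda\cap\mathcal B_{\mathrm{ell}}(\eps))$. Now apply Proposition~\ref{prop:mixed}.
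\end{proof}

\appendix
\section{Examples}

We prove Theorem~\ref{thm:C}. The upper bounds follow from Theorem~\ref{thm:B} once $\gamma_0$ and $\gamma$ are computed.

\subsection{Split groups}

Let $G$ be split of rank $k+1$, and let $P=MU$ be standard with $M$ of semisimple rank one. Then $\beta(M)=2$, so $\gamma_0=2$. With $d=\dim U$ we have $D=k+2d+3$. The group $M$ maps onto $(M/M^{\der})(F)\simeq(F^\times)^k$. So a $k$-tuple of unitary characters of $F^\times$ defines a character $\chi$ of $M$. The constituents of $\pi_\chi=i_P(\mathrm{St}_M\otimes\chi)$ satisfy $\lsc\ne\lds$, and the map from tuples to discrete series supports has bounded fibers.

The Plancherel density of this family, with respect to Haar measure on the tuples, is a constant times Harish-Chandra's $\mu$-function \cite[VIII.1.1]{Wal}. Embed $\mathrm{St}_M$ in a principal series and factor the intertwining operators. This expresses $\mu$ as a product of $\mu$-functions of $\mathrm{SL}_2$, one for each root $\alpha$ of $U$. If $\chi\circ\alpha^\vee$ has conductor exponent $c_\alpha\ge1$, the corresponding factor is a constant times $q^{c_\alpha}$; compare \cite[\S C.3]{LS}.

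Consider the tuples of conductor at most $m=n-c$. Here $c$ is a constant, chosen so that $\chi$ is trivial on the groups $M_n$ in the proof of Proposition~\ref{prop:counts} (on $K_n$ if $M=G$). These tuples have measure $\asymp q^{nk}$. Each $\chi\circ\alpha^\vee$ is a nontrivial monomial in the $k$ characters. For a fixed nonzero integer $a$ and large $j$, the $a$-th power map sends $1+\pp^j$ onto $1+a\pp^j$. So the proportion of tuples with $c_\alpha\le m-c'$ is $O(q^{-c'})$. Fixing $c'$ large, we see that the density is $\gg q^{nd}$ on at least half of the tuples.

In Mackey's formula for $\dim\pi_\chi^{K_n}$ there are $\gg q^{nd}$ terms, each equal to $|M_n\backslash\PP^1(F)|-1\gg q^n$. Altogether,
\[
E_n\gg\PP_n\{\lsc\ne\lds\}\gg q^{-nD}q^{nk}q^{nd}q^{n(d+1)}=q^{-2n}.
\]

\subsection{General linear groups}

The elliptic twisted Levi subgroups of $\GL_d$ are the groups $\GL_k(E)$, where $E/F$ is a field extension of degree $d/k$. For them $\beta=d(k-1)(k+2)/(2k)$, which increases with $k$. This gives the value of $\gamma$.

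Put $e=d/\ell$ and let $E/F$ be unramified of degree $e$. For large $m$, consider the unitary characters $\xi$ of $E^\times$ that are trivial on $1+\pp_E^{m+1}$ and whose Galois conjugates have distinct restrictions to $1+\pp_E^m$. Let $\pi_\xi$ be the representation with Langlands parameter $\operatorname{Ind}_{W_E}^{W_F}\xi\otimes\operatorname{Sym}^{\ell-1}$. It is a nonsupercuspidal discrete series. We obtain $\gg q^{me}$ classes of such representations modulo unramified twists.

The adjoint parameter has Swan conductor $m\ell^2e(e-1)$, and its $L$-factor is independent of $\xi$. The formal degree is a constant times $|\gamma(0,\pi_\xi,\Ad,\psi)|$ \cite[Theorem~3.1]{HII}. So each class has Plancherel measure $\asymp q^{m\ell^2e(e-1)/2}$.

We claim that, for a constant $c$,
\begin{equation}\label{eq:dimension}
\dim\pi_\xi^{K_{m+c}}\gg q^{md(d-1)/2}.
\end{equation}
The representation $\pi=\pi_\xi$ has depth at most $m$, since the correspondence preserves depth \cite{ABPS}. So it has nonzero fixed vectors at level $m+O(1)$. By \eqref{eq:T} and \eqref{eq:concentration}, the elements of $\varpi^m\Omega(\pi)$ have bounded eigenvalues. Thus $\varpi^m\Omega(\pi)\subset\Ad(G)\mathcal C$ for a fixed compact set $\mathcal C$.

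By \cite[Theorem~5.11]{HC99} there is a lattice $\Gamma_1\supset\Gamma$ such that every invariant distribution supported in the closure of $\Ad(G)\mathcal C$ agrees on $C_c(\g/\Gamma_1)$ with a combination of nilpotent orbital integrals. Apply this to a rescaling of $\one_{\Omega(\pi)}T_\pi$. It shows that the local character expansion computes $T_\pi$ on all of $C_c(\g/\varpi^{-m}\Gamma_1)$. Since $\pi$ is generic, the coefficient of the regular nilpotent orbit is a positive constant independent of $\pi$ \cite{Rod}.

Choose a regular nilpotent $X$ so large that $X+\Gamma_1$ meets no other nilpotent orbit, and choose $c$ with $X+\Gamma_1\subset\varpi^{-c}\Lambda$. By Lemma~\ref{lem:howe}(1) and the homogeneity of the regular nilpotent orbital integral,
\[
\dim\pi^{K_{m+c}}\ge T_\pi(\one_{\varpi^{-m}(X+\Gamma_1)})\gg q^{md(d-1)/2}.
\]
This proves \eqref{eq:dimension}. Taking $n=m+c$, we obtain
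\[
\dds(K_n)-\dsc(K_n)\gg q^{n(-d^2+e+\ell^2e(e-1)/2+d(d-1)/2)}=q^{-ne(\ell-1)(\ell+2)/2}=q^{-\gamma n}.
\]

\end{document}
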